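\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

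\title[A short proof of the convergence to IBV and IVV solutions]{A short proof of the convergence to Inertial Balanced Viscosity and Inertial Virtual Viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riva, Scilla and Solombrino showed that, in finite dimension, evolutions with vanishing inertia and viscosity and their time discretizations converge to Inertial Balanced Viscosity (IBV) or Inertial Virtual Viscosity (IVV) solutions of a rate-independent system. A short, self-contained proof of this theorem is given, in which a single argument handles both approximations. The discrete scheme is read as the dynamic problem with a small residual force, which is absorbed by the dry friction. No energy-dissipation principle, chain rule in $BV$ or discrete Gr\"onwall lemma is used. The $\Lambda$-convexity of the energy is no longer required, and the condition $\tau=O(\eps^2)$ on the time step is relaxed to $\tau=o(\eps)$. Examples show that the original statement needs two corrections, which concern the boundedness of the approximations and the value of the limit at the final time.
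\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A slowly loaded mechanical system with dry friction is commonly described by the rate-independent inclusion
\begin{equation}\label{quasistat}
\partial\RR(\dot u(t))+D_x\EE(t,u(t))\ni0\quad\text{in }[0,T],\qquad u(0)=u_0.
\end{equation}
Here $\RR$ is a one-homogeneous dissipation potential and $\EE$ is a time-dependent energy on a finite-dimensional space $X$. For nonconvex $\EE$ solutions may jump, and \eqref{quasistat} does not say where a jump lands. \emph{Energetic solutions} \cite{MT,MR} settle this by global minimization, and \emph{Balanced Viscosity solutions} \cite{MRS12,MRS16} by a vanishing-viscosity limit. If inertia is retained as well, one has to let $\eps\to0$ in
\begin{equation}\label{dynamic}
\begin{cases}
\eps^2\M\ddot u^\eps(t)+\eps\V\dot u^\eps(t)+\partial\RR(\dot u^\eps(t))+D_x\EE(t,u^\eps(t))\ni0\quad\text{for a.e. }t\in[0,T],\\
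u^\eps(0)=u_0^\eps,\quad\dot u^\eps(0)=u_1^\eps,
\end{cases}
\end{equation}
where the mass $\M$ is positive-definite and the viscosity $\V$ is positive-semidefinite. The associated Minimizing Movements scheme has step $\tau$, with $T/\tau\in\N$, and nodes $t^k=k\tau$. It starts from $u^0=u_0^\eps$ and $u^{-1}=u_0^\eps-\tau u_1^\eps$, and for $k=1,\dots,T/\tau$ it selects
\begin{equation}\label{scheme}
\begin{split}
u^k\in\argmin_{x\in X}\Big\{&\frac{\eps^2}{2\tau^2}|x-2u^{k-1}+u^{k-2}|_\M^2+\frac{\eps}{2\tau}|x-u^{k-1}|_\V^2\\
&+\RR(x-u^{k-1})+\EE(t^k,x)+\frac12|x-u^{k-1}|_\Q^2\Big\}.
\end{split}
\end{equation}
The last term is an optional stabilization, with $\Q$ fixed and positive-semidefinite.

The limit of \eqref{dynamic} was studied by Scilla and Solombrino \cite{SS} for $\RR=0$, and by Gidoni and Riva \cite{GR} for convex energies. For nonconvex energies, Riva, Scilla and Solombrino \cite{RSS} introduced \emph{Inertial Virtual Viscosity} (IVV) solutions, called \emph{Inertial Balanced Viscosity} (IBV) solutions when $\V$ is positive-definite. These are locally stable curves of bounded variation whose energy balance charges each jump with a cost depending on $\M$ and $\V$. The main result of that paper \cite[Theorem~3.10]{RSS} says that such solutions arise as limits (I) of \eqref{dynamic}, and (II) of \eqref{scheme}, provided that $\EE$ is $\Lambda$-convex and $\tau/\eps^2$ is bounded. The sequel \cite{RSS2} passes to infinite dimension and reaches the regime $\tau/\eps\to0$. It assumes a positive-definite viscosity and a coercive $\lambda$-convex energy, so it does not contain the finite-dimensional theorem.

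The proof of (I) in \cite{RSS} imports from \cite{GR} the a priori bounds, the vanishing of the kinetic energy at all continuity points of the limit, local stability and an energy inequality. It then applies the nonautonomous chain rule in $BV$ of \cite{CDC}, De Giorgi's energy-dissipation principle, and a diagonal argument from \cite{SS}. For (II) the analysis is carried out a second time, with a discrete energy inequality based on $\Lambda$-convexity, a discrete Gr\"onwall lemma and four interpolants.

We prove (I) and (II) together, from textbook facts only. Three observations make this possible.
\begin{itemize}
\item The piecewise affine interpolant of \eqref{scheme} solves \eqref{dynamic} up to a residual force, if the inertial term is computed on its moving average. A residual force below the friction threshold is absorbed by $\RR$. Thus one differential inequality gives all the estimates for both problems, and no convexity of $\EE$ is involved.
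\item By Jensen's inequality, averaging does not increase the dissipation. Hence the velocities of the two curves need not be close in $L^1$. That comparison is what requires $\tau=O(\eps^2)$ in \cite{RSS}.
\item The derivative of the limit curve has a bounded density with respect to the measure of dissipated energy. Away from the jumps, the energy balance then follows from the mean value theorem at the Lebesgue points of this density.
\end{itemize}
As a result, (II) holds for every positive-semidefinite $\V$, without $\Lambda$-convexity, whenever $\tau/\eps\to0$.

Several ingredients are not new. Compactness and local stability are obtained as in \cite{GR}, and the growth of the energy is controlled by Bihari's argument \cite{Bih}. The moving average is, up to an additive constant, the $C^1$ interpolant of \cite{RSS}. The measure of dissipated energy, the lower bound for the cost, and the rescaled trajectories with cubic end pieces are taken from \cite{SS,RSS}. The third observation adapts the usual differentiation proof of the one-dimensional chain rule (see \cite{AFP}).

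Read literally, \cite[Theorem~3.10]{RSS} fails in two borderline situations. First, its assumptions do not keep the solutions of \eqref{dynamic} bounded, although the definition of the cost presupposes such a bound. Second, the energy balance may fail at $t=T$ if the approximations are in the middle of a jump at that instant. Theorem~\ref{mainthm} is corrected on these two points, and otherwise contains the whole statement; see Remark~\ref{rmk:compare}.

\subsection{Plan of the paper}
Section~\ref{sec:setting} collects the assumptions and the standard facts that we use. In Section~\ref{sec:IBV} we recall the notions of solution and state the theorem. Section~\ref{sec:estimates} contains the estimates for the two approximations, and Section~\ref{sec:limit} identifies the limit. The counterexamples, which play no role in the proof, are in Section~\ref{sec:examples}.

\section{Notation and setting}\label{sec:setting}

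The norms of the finite-dimensional space $X$ and of its dual are $\|\cdot\|$ and $\|\cdot\|_*$, and $B_R$ is the closed ball of $X$ with centre $0$ and radius $R$. For a symmetric positive-semidefinite operator $\mathbb A\colon X\to X^*$ we put $|x|_{\mathbb A}^2:=\scal{\mathbb Ax}{x}$. Constants $C$ may change from line to line, but never depend on $\eps$ or $\tau$.

\subsection{Main assumptions}
The hypotheses are those of \cite[Theorem~3.10(I)]{RSS}. The operators $\M,\V,\Q\colon X\to X^*$ are symmetric and positive-semidefinite, and $\M$ is positive-definite. Moreover,
\begin{itemize}
\item[(R1)] $\RR\colon X\to[0,+\infty)$ is convex, positively one-homogeneous and coercive.
\end{itemize}
Hence $\alpha_*\|v\|\le\RR(v)\le\alpha^*\|v\|$ for some $\alpha_*,\alpha^*>0$. The set $K^*:=\partial\RR(0)$ is compact and convex, it contains $0$, and
\begin{equation}\label{subdiff}
K^*=\{z\mid\scal zv\le\RR(v)\text{ for all }v\},\qquad\partial\RR(v)=\{z\in K^*\mid\scal zv=\RR(v)\}.
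\end{equation}
The total rate of dissipation in \eqref{dynamic} is the convex function
\[
\Psi_\eps(v):=\RR(v)+\eps|v|_\V^2.
\]
The energy $\EE\colon[0,T]\times X\to[0,+\infty)$ satisfies:
\begin{itemize}
\item[(E1)] each $\EE(\cdot,x)$ is absolutely continuous;
\item[(E2)] each $\EE(t,\cdot)$ is differentiable, and $D_x\EE$ is continuous on $[0,T]\times X$;
\item[(E3)] $|\partial_t\EE(t,x)|\le a(\EE(t,x))\,b(t)$ for a.e.\ $t$ and all $x$, with $a\ge0$ continuous and nondecreasing and $0\le b\in L^1(0,T)$;
\item[(E4)] for each $R>0$ there is $c_R\in L^1(0,T)$ such that $\partial_t\EE(t,\cdot)$ is $c_R(t)$-Lipschitz on $B_R$ for a.e.\ $t$.
\end{itemize}
For $x,y$ in a bounded set and $s\le t$ we get $|\EE(t,x)-\EE(s,y)|\le C\|x-y\|+C\int_s^tb$. So $\EE$ is continuous, and $t\mapsto\EE(t,y(t))$ is absolutely continuous, or of bounded variation, whenever $y$ is. In the first case its derivative is $\partial_t\EE(t,y)+\scal{D_x\EE(t,y)}{\dot y}$ almost everywhere, as one sees by adding and subtracting $\EE(t+h,y(t))$ in the difference quotient. We write $\omega$ for a nondecreasing modulus of continuity of $D_x\EE$ on $[0,T]\times B_R$, where $R$ will be clear from the context.

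\subsection{Functions of bounded $\RR$-variation}
For $f\colon[0,T]\to X$, the $\RR$-variation $V_\RR(f;s,t)$ is the supremum of $\sum_i\RR(f(t_i)-f(t_{i-1}))$ over the partitions of $[s,t]$. By (R1), it is finite exactly when the usual variation is.

A function $f$ of bounded variation has one-sided limits $f^\pm$, where $f^-(0):=f(0)$ and $f^+(T):=f(T)$. Its set of discontinuities $J_f$ is countable and contains $J_f^{\rm e}:=\{f^+\ne f^-\}$. Its derivative is the measure $f'$ on $[0,T]$ with $f'([s,t])=f^+(t)-f^-(s)$. The continuous part $f_{\rm co}$ is a primitive of the restriction of $f'$ to $[0,T]\setminus J_f^{\rm e}$.

We use three standard facts. The first is Helly's theorem: a uniformly bounded sequence with bounded variations has a subsequence that converges at every point to a function of bounded variation. For the other two, let $f'=h\mu$, where $\mu$ is a finite positive Borel measure and $h\in L^1(\mu;X)$. The variation has the integral representation (see \cite{GS} or \cite[Section~2]{MRS12})
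\begin{equation}\label{represent}
V_\RR(f_{\rm co};s,t)=\int_{[s,t]\setminus J_f^{\rm e}}\RR(h)\d\mu.
\end{equation}
Finally, the Lebesgue--Besicovitch theorem \cite[Section~1.7]{EG} gives
\begin{equation}\label{besicovitch}
h(r)=\lim_{\delta\searrow0}\frac{f'([r-\delta,r+\delta])}{\mu([r-\delta,r+\delta])}\qquad\text{for $\mu$-a.e. }r\in(0,T).
\end{equation}

\section{Inertial Balanced Viscosity and Inertial Virtual Viscosity solutions}\label{sec:IBV}

The three definitions in this section are from \cite[Section~3]{RSS}.

\subsection{Contact potentials}
Let $\RR_\eps(v):=\RR(v)+\frac\eps2|v|_\V^2$, with Fenchel conjugate $\RR_\eps^*$.

\begin{defi}\label{def:rcp}
The \emph{contact potential} is $p_\V(v,w):=\inf_{\eps>0}\big(\RR_\eps(v)+\RR_\eps^*(w)\big)$. The class $RCP_\V$ of \emph{regularized contact potentials} consists of the continuous functions $p\colon X\times X^*\to[0,+\infty)$ that are positively one-homogeneous in $v$, convex in $w$, and satisfy, for some $L>0$,
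\begin{gather}
\max\{\RR(v),\scal wv\}\le p(v,w)\le p_\V(v,w),\label{pbounds}\\
|p(v,w_1)-p(v,w_2)|\le L\|v\|\,\|w_1-w_2\|_*.\label{plip}
\end{gather}
\end{defi}

The potential $p_\V$ enters the proof only through the next inequality.

\begin{lemma}\label{lem:contact}
If $p\in RCP_\V$, then for all $\eps>0$, $v\in X$ and $w\in X^*$
\begin{equation}\label{contact}
p(v,w)\le\Psi_\eps(v)+L\|v\|\dist(w-\eps\V v,K^*).
\end{equation}
In particular, $p(v,w)\le(\alpha^*+L\|w\|_*)\|v\|$.
\end{lemma}

\begin{proof}
For $z\in K^*$, \eqref{subdiff} gives
\[
\RR_\eps^*(z+\eps\V v)\le\sup_{\zeta\in X}\Big(\eps\scal{\V v}{\zeta}-\frac\eps2|\zeta|_\V^2\Big)=\frac\eps2|v|_\V^2.
\]
Hence $p(v,z+\eps\V v)\le\Psi_\eps(v)$ by \eqref{pbounds}, and \eqref{plip} yields \eqref{contact}. For the last claim, let $\eps\to0$ and recall that $0\in K^*$.
\end{proof}

\subsection{The inertial cost and the main result}

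\begin{defi}\label{def:cost}
For $t\in[0,T]$ and $p\in RCP_\V$, the \emph{action} of $v\in W^{2,\infty}(\sigma_0,\sigma_1;X)$ is
\[
\Act_t^p(v):=\int_{\sigma_0}^{\sigma_1}p\big(\dot v(\sigma),-\M\ddot v(\sigma)-D_x\EE(t,v(\sigma))\big)\d\sigma.
\]
A curve $v\in W^{2,\infty}(-N,N;X)$, with $N\in\N$, is \emph{admissible} from $x^-$ to $x^+$ if
\[
v(\pm N)=x^\pm,\qquad\dot v(\pm N)=0,\qquad\|\M\ddot v\|_*\le\overline C\quad\text{a.e.}
\]
The \emph{inertial cost} $c_t^{\M,p}(x^-,x^+)$ is the infimum of $\Act_t^p$ over all such $N$ and $v$, and
\[
c_t^{\M,\V}:=\sup_{p\in RCP_\V}c_t^{\M,p}.
\]
\end{defi}

Here $\overline C$ is any positive constant that eventually bounds the inertial forces along the approximating sequence. These forces are $\eps^2\|\M\ddot u^\eps\|_*$ for \eqref{dynamic} and $\eps^2\tau^{-2}\|\M(u^k-2u^{k-1}+u^{k-2})\|_*$ for \eqref{scheme}. Such constants exist by Proposition~\ref{prop:bounds}, and the one chosen in \cite{RSS} is among them.

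\begin{defi}
A function $u\colon[0,T]\to X$ of bounded variation is an \emph{IVV solution} of \eqref{quasistat} if
\begin{equation}\label{LS}
-D_x\EE(t,u(t))\in K^*\qquad\text{for all }t\in[0,T]\setminus J_u,
\end{equation}
and, for all $0\le s\le t\le T$,
\begin{equation}\label{EB}
\begin{split}
\EE(t,u^+(t))+V_\RR(u_{\rm co};s,t)&+\sum_{r\in J_u^{\rm e}\cap[s,t]}c_r^{\M,\V}(u^-(r),u^+(r))\\
&=\EE(s,u^-(s))+\int_s^t\partial_t\EE(r,u(r))\d r.
\end{split}
\end{equation}
When $\V$ is positive-definite, such a function is called an \emph{IBV solution}.
\end{defi}

In the positive-definite case $p_\V(v,w)=\RR(v)+|v|_\V\min_{z\in K^*}|w-z|_{\V^{-1}}$ is the contact potential of \cite{MRS12}. It is then the largest element of $RCP_\V$, so that $c_t^{\M,\V}=c_t^{\M,p_\V}$.

\begin{thm}\label{mainthm}
Assume {\rm(R1)} and {\rm(E1)--(E4)}. Let $\eps_j\to0$, $u_0^{\eps_j}\to u_0$ and $\eps_ju_1^{\eps_j}\to0$, and let $u_j$ be either
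\begin{itemize}
\item[\rm(I)] a solution in $W^{2,\infty}(0,T;X)$ of \eqref{dynamic} with $\eps=\eps_j$, or
\item[\rm(II)] the piecewise affine interpolant of a solution of \eqref{scheme} with $(\tau,\eps)=(\tau_j,\eps_j)$, where $\tau_j/\eps_j\to0$.
\end{itemize}
Suppose that
\begin{equation}\label{growth}
\int_0^{+\infty}\frac{\mathrm d\sigma}{1+a(\sigma)}=+\infty\qquad\text{or}\qquad\sup_j\max_{[0,T]}\|u_j\|<+\infty.
\end{equation}
Then a subsequence of $u_j$ converges at every point of $[0,T]$ to a function $u$ of bounded variation with $u(0)=u_0$. If $\eps_j\dot u_j(T)\not\to0$ along this subsequence, replace the single value $u(T)$ by $u^-(T)$. Then $u$ is an IVV solution of \eqref{quasistat}, and an IBV solution if $\V$ is positive-definite.
\end{thm}

\begin{rmk}\label{rmk:compare}
The statement differs from \cite[Theorem~3.10]{RSS} as follows.
\begin{itemize}
\item[(a)] In \cite{RSS}, part (II) also assumes that $\EE$ is $\Lambda$-convex, that $a(\sigma)=\sigma+a_1$ and that $\tau_j/\eps_j^2$ is bounded, and it makes a particular choice of $\Q$. These hypotheses imply ours, including \eqref{growth}.
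\item[(b)] Condition \eqref{growth} is not listed in part (I) of \cite{RSS}. However, the constant $\overline C$ in the cost is defined there as a bound for $\|u^\eps\|$ too. So the second alternative in \eqref{growth} holds whenever that statement is meaningful. Under (E1)--(E4) alone the limit can be unbounded (Example~\ref{ex:growth}).
\item[(c)] The proviso on $u(T)$ has no effect unless the limit jumps at $T$ while kinetic energy survives there. It cannot be omitted, for either kind of solution (Examples~\ref{ex:IVV} and~\ref{ex:IBV}). It is due to the convention $u^+(T)=u(T)$. If the hypotheses hold on a longer interval, the theorem gives convergence, \eqref{LS} and \eqref{EB} on all of $[0,T]$, with $u^+(T)$ the true right limit.
\end{itemize}
\end{rmk}

We need two properties of the cost. The second says that the boundary conditions only have to be met approximately.

\begin{lemma}\label{lem:cost}
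Fix $t\in[0,T]$, $p\in RCP_\V$ and $x^\pm\in X$. Then
\begin{equation}\label{lower}
c_t^{\M,p}(x^-,x^+)\ge\EE(t,x^-)-\EE(t,x^+).
\end{equation}
Moreover, there are $\eta_0,C>0$ such that
\begin{equation}\label{upper}
c_t^{\M,p}(x^-,x^+)\le\Act_t^p(v)+C\eta(v)
\end{equation}
for all $\sigma_0<\sigma_1$ and all $v\in W^{2,\infty}(\sigma_0,\sigma_1;X)$ with $\|\M\ddot v\|_*\le\overline C$ and
\[
\eta(v):=\|v(\sigma_0)-x^-\|+\|v(\sigma_1)-x^+\|+\|\dot v(\sigma_0)\|+\|\dot v(\sigma_1)\|\le\eta_0.
\]
\end{lemma}

\begin{proof}
By \eqref{pbounds}, the integrand of the action is at least $-\frac{\mathrm d}{\mathrm d\sigma}\big(\frac12|\dot v|_\M^2+\EE(t,v)\big)$. This gives \eqref{lower}.

For \eqref{upper}, extend $v$ to a $C^1$ curve on $\R$ that equals $x^-$ before $\sigma_0-1$, equals $x^+$ after $\sigma_1+1$, and is a cubic polynomial on each of the two remaining unit intervals. The cubics minus $x^\pm$ depend linearly on the four vectors in $\eta(v)$, so their $C^2$ norms are at most $C\eta(v)$. If $\eta_0$ is small, the extension is therefore admissible on $[-N,N]$ for large $N$. By the last claim of Lemma~\ref{lem:contact}, the cubic pieces add at most $C\eta(v)$ to the action, and the constant pieces add nothing.
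\end{proof}

\section{Estimates for the two approximations}\label{sec:estimates}

From now on the hypotheses of Theorem~\ref{mainthm} are in force. We write $\eps,\tau$ for $\eps_j,\tau_j$.

\subsection{A common formulation}
In case (I) we set $\tau:=0$, $y_j:=u_j$ and $\rho_j:=0$. In case (II) the interpolant $u_j$ is defined on $[-\tau,T]$, with slope $v^k:=(u^k-u^{k-1})/\tau$ on $(t^{k-1},t^k)$, and we set
\begin{align*}
y_j(t)&:=\frac1\tau\int_{t-\tau}^tu_j(r)\d r&&\text{for }t\in[0,T],\\
\rho_j(t)&:=D_x\EE(t,u_j(t))-D_x\EE(t^k,u^k)-\Q(u^k-u^{k-1})&&\text{for }t\in(t^{k-1},t^k),\ k\ge1.
\end{align*}
Then $\dot y_j(t)=(u_j(t)-u_j(t-\tau))/\tau$ is the piecewise affine function with $\dot y_j(t^k)=v^k$. So on $(t^{k-1},t^k)$ we have $\ddot y_j=(v^k-v^{k-1})/\tau$ and $\dot u_j=\dot y_j+(t^k-t)\ddot y_j$. The Euler--Lagrange inclusion of \eqref{scheme} is
\[
\eps^2\M\frac{v^k-v^{k-1}}\tau+\eps\V v^k+\partial\RR(v^k)+D_x\EE(t^k,u^k)+\Q(u^k-u^{k-1})\ni0.
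\]
In both cases, therefore, $y_j\in W^{2,\infty}(0,T;X)$, $\dot y_j(0)=u_1^\eps$, and a.e.\ in $(0,T)$
\begin{gather}
\eps^2\M\ddot y_j+\eps\V\dot u_j+\partial\RR(\dot u_j)+D_x\EE(t,u_j)\ni\rho_j,\label{common}\\
\dot u_j=\dot y_j+\theta_j\ddot y_j\qquad\text{with }0\le\theta_j(t)\le\tau.\label{lag}
\end{gather}
By \eqref{lag}, $\scal{\M\ddot y_j}{\dot u_j}\ge\scal{\M\ddot y_j}{\dot y_j}$. Testing \eqref{common} with $\dot u_j$ and using \eqref{subdiff}, we see that the total energy $H_j(t):=\frac{\eps^2}2|\dot y_j(t)|_\M^2+\EE(t,u_j(t))$ satisfies
\begin{equation}\label{energy}
\dot H_j+\Psi_\eps(\dot u_j)\le\partial_t\EE(t,u_j)+\|\rho_j\|_*\|\dot u_j\|\qquad\text{a.e. in }(0,T).
\end{equation}

\subsection{A priori bounds and compactness}

\begin{prop}\label{prop:bounds}
We have $\|\rho_j\|_{L^\infty}\to0$ and, for large $j$,
\[
\|u_j\|_{L^\infty}+\|\dot u_j\|_{L^1}+\eps\|\dot u_j\|_{L^\infty}+\eps^2\|\ddot y_j\|_{L^\infty}\le C,
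\]
where the norms of $u_j$ and $\dot u_j$ are taken on $(-\tau,T)$.
\end{prop}

\begin{proof}
We use (E3) only along $u_j$. If the $u_j$ are uniformly bounded, we can thus replace $a$ by a constant. So we may assume that $\Phi(\lambda):=\int_0^\lambda(1+a(\sigma))^{-1}\d\sigma$ is unbounded.

Suppose that, for some $t^*\in[0,T]$,
\begin{equation}\label{small}
\|\rho_j\|_*\le\alpha_*/2\qquad\text{a.e. in }(0,t^*).
\end{equation}
On this interval \eqref{energy} gives $\dot H_j+\frac{\alpha_*}2\|\dot u_j\|\le a(H_j)b$. Hence $\Phi(H_j)\le\Phi(H_j(0))+\|b\|_{L^1}$, which bounds $H_j$. Integrating the same inequality then bounds $\int_0^{t^*}\|\dot u_j\|$. Thus
\begin{equation}\label{conditional}
\max_{[0,t^*]}\big(\|u_j\|+\eps\|\dot y_j\|\big)+\int_0^{t^*}\|\dot u_j\|\d r\le C_0,
\end{equation}
with $C_0$ independent of $j$ and $t^*$.

In case (I), \eqref{small} holds with $t^*=T$. In case (II) we prove it for $t^*=t^k$ by induction on $k$, the case $k=0$ being void. Assume it for $t^*=t^{k-1}$, so that $\|u^{k-1}\|+\eps\|v^{k-1}\|\le C_0$. Comparing $u^k$ with $u^{k-1}$ in \eqref{scheme}, we get
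\[
\frac{\eps^2}2|v^k-v^{k-1}|_\M^2\le\frac{\eps^2}2|v^{k-1}|_\M^2+\EE(t^k,u^{k-1}).
\]
Hence $\eps\|v^k\|\le C_1$, where $C_1$ depends only on $C_0$, $\M$ and $\EE$. For large $j$ this gives $\|u^k-u^{k-1}\|\le C_1\tau/\eps\le1$. With $\omega$ relative to $B_{C_0+1}$, it follows that
\[
\|\rho_j\|_*\le\omega(\tau+C_1\tau/\eps)+C\tau/\eps\qquad\text{in }(t^{k-1},t^k).
\]
The right-hand side does not depend on $k$ and tends to $0$. This closes the induction for large $j$ and shows that $\|\rho_j\|_{L^\infty}\to0$.

The bounds on $u_j$ and $\dot u_j$ follow from \eqref{conditional} with $t^*=T$, since every value of $\dot u_j$ is a value of $\dot y_j$. The bound on $\ddot y_j$ then follows from \eqref{common}, because $K^*$ is bounded.
\end{proof}

\begin{prop}\label{prop:compact}
There are a subsequence and a function $u$ of bounded variation with the following properties, where
\[
G:=\{t\in[0,T]\mid\eps\dot y_j(t)\to0\},\qquad F(t):=\EE(t,u(t))-\int_0^t\partial_t\EE(r,u(r))\d r.
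\]
\begin{itemize}
\item[\rm(a)] Both $u_j$ and $y_j$ converge to $u$ at every point of $[0,T]$, and $\|y_j\|_{L^\infty}+\|\dot y_j\|_{L^1}\le C$. The set $G$ has full measure and contains $0$.
\item[\rm(b)] $\displaystyle\delta_j:=\essup_{t\in[0,T]}\dist\big(-\eps^2\M\ddot y_j(t)-\eps\V\dot y_j(t)-D_x\EE(t,y_j(t)),K^*\big)\to0$.
\item[\rm(c)] $\displaystyle\limsup_{j\to+\infty}\int_s^t\Psi_\eps(\dot y_j)\d r\le F(s)-F(t)$ for all $s\le t$ in $G$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition~\ref{prop:bounds} and \eqref{lag} give
\begin{equation}\label{close}
\|y_j-u_j\|_{L^\infty}+\eps\|\dot y_j-\dot u_j\|_{L^\infty}\le\tau\|\dot u_j\|_{L^\infty}+\eps\tau\|\ddot y_j\|_{L^\infty}\le C\tau/\eps\to0.
\end{equation}
Together with \eqref{common} and $\partial\RR(\dot u_j)\subseteq K^*$, this proves (b).

Since $\dot y_j$ is the moving average of $\dot u_j$, or equals it, we have $\|\dot y_j\|_{L^1}\le\|\dot u_j\|_{L^1}\le C$. So $\eps\dot y_j\to0$ in $L^1$, and a.e.\ along a subsequence. Helly's theorem, \eqref{close} and $\eps u_1^\eps\to0$ give the rest of (a).

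By Jensen's inequality, Fubini's theorem and the bound $0\le\Psi_\eps(\dot u_j)\le C/\eps$,
\[
\int_s^t\Psi_\eps(\dot y_j)\d r\le\int_{s-\tau}^t\Psi_\eps(\dot u_j)\d r\le\int_s^t\Psi_\eps(\dot u_j)\d r+C\frac\tau\eps.
\]
By \eqref{energy} and Proposition~\ref{prop:bounds}, the right-hand side is at most
\[
H_j(s)-H_j(t)+\int_s^t\partial_t\EE(r,u_j(r))\d r+o(1).
\]
For $s,t\in G$ this tends to $F(s)-F(t)$, by (E4) and dominated convergence.
\end{proof}

\section{The slow-loading limit}\label{sec:limit}

From here on we use only properties (a)--(c), so the two cases are no longer distinguished. As $\dot y_j(T)=\dot u_j(T)$, Theorem~\ref{mainthm} resets $u(T):=u^-(T)$ exactly when $T\notin G$. We do so now, which does not affect (b) or (c). Thus \emph{either $T\in G$, or $u$ and $F$ are continuous at $T$}.

The function $F$ has bounded variation. The dissipated energy is the measure $\mu:=-F'$, that is,
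\begin{equation}\label{mu}
\mu([s,t])=\EE(s,u^-(s))-\EE(t,u^+(t))+\int_s^t\partial_t\EE(r,u(r))\d r.
\end{equation}
In particular, its atoms lie in $J_u^{\rm e}$.

\subsection{The evolution outside the jumps}

\begin{prop}\label{prop:diffuse}
The function $u$ satisfies \eqref{LS}, and
\[
\mu([s,t]\setminus J_u^{\rm e})=V_\RR(u_{\rm co};s,t)\qquad\text{for all }0\le s\le t\le T.
\]
\end{prop}

\begin{proof}
Average (b) over $[s,t]$, with $s<t$ in $G$. The inertial and viscous terms tend to $0$ by (a). Since $K^*$ is closed and convex, we obtain
\[
-\frac1{t-s}\int_s^tD_x\EE(r,u(r))\d r\in K^*.
\]
Letting $s$ and $t$ tend to a continuity point of $u$ proves \eqref{LS}.

Since $\RR(y_j(t)-y_j(s))\le\int_s^t\RR(\dot y_j)\d r$, property (c) gives $\RR(u(t)-u(s))\le F(s)-F(t)$ for $s\le t$ in $G$, and hence in $G\cup\{T\}$. This set is dense and contains $0$ and $T$. Taking one-sided limits, we get
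\begin{equation}\label{dominated}
\RR(u'(I))\le\mu(I)
\end{equation}
for every closed interval $I\subseteq[0,T]$. As $\RR$ is continuous and subadditive, \eqref{dominated} extends to relatively open sets, and then by regularity to Borel sets. Therefore $\mu\ge\alpha_*|u'|\ge0$, and $u'=h\mu$ with $h$ bounded. By \eqref{represent}, it remains to show that $\RR(h)=1$ $\mu$-a.e.\ outside $J_u^{\rm e}$.

The countable set $(J_u\cup\{0,T\})\setminus J_u^{\rm e}$ is $\mu$-null. So it suffices to consider a continuity point $r\in(0,T)$ of $u$ at which \eqref{besicovitch} holds. There $\RR(h(r))\le1$ by \eqref{dominated}. For $I=[s,t]$ centred at $r$, rewrite \eqref{mu} as
\[
\mu(I)=\EE(s,u^-(s))-\EE(s,u^+(t))+\int_s^t\big[\partial_t\EE(\sigma,u(\sigma))-\partial_t\EE(\sigma,u^+(t))\big]\d\sigma.
\]
By the mean value theorem, the first difference equals $\scal{-D_x\EE(s,\zeta)}{u'(I)}$ for some $\zeta$ on the segment from $u^-(s)$ to $u^+(t)$. By (E4), the integral is bounded in modulus by $|u'|(I)\int_Ic_R$, which is $o(\mu(I))$ as $I$ shrinks to $r$. Dividing by $\mu(I)$ and passing to the limit, we find from \eqref{LS} that
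\[
1=\scal{-D_x\EE(r,u(r))}{h(r)}\le\RR(h(r)).\qedhere
\]
\end{proof}

\subsection{The energy loss at jumps}

\begin{prop}\label{prop:jump}
For every $r\in J_u^{\rm e}$ and $p\in RCP_\V$ we have $\mu(\{r\})=c_r^{\M,p}(u^-(r),u^+(r))$.
\end{prop}

\begin{proof}
The inequality $\le$ is \eqref{lower}. For the converse, take $s,t\in G$ close to $r$ with $s<r<t$. If $r=0$ take $s=0$ instead. If $r=T$ take $t=T$, which then belongs to $G$.

The rescaled curves $v_j(\sigma):=y_j(\eps\sigma)$, $\sigma\in[s/\eps,t/\eps]$, satisfy $\|\M\ddot v_j\|_*\le\overline C$ for large $j$. By the homogeneity of $p$, \eqref{contact} and (b),
\begin{align*}
\Act_r^p(v_j)&=\int_s^tp\big(\dot y_j(\sigma),-\eps^2\M\ddot y_j(\sigma)-D_x\EE(r,y_j(\sigma))\big)\d\sigma\\
&\le\int_s^t\Psi_\eps(\dot y_j)\d\sigma+L\big(\delta_j+\omega(t-s)\big)\|\dot y_j\|_{L^1}.
\end{align*}
We apply Lemma~\ref{lem:cost} with $x^\pm=u^\pm(r)$. Since $s,t\in G$,
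\[
\eta(v_j)\to\eta:=\|u(s)-u^-(r)\|+\|u(t)-u^+(r)\|,
\]
and $\eta<\eta_0$ if $s,t$ are close enough to $r$. Letting $j\to+\infty$ in \eqref{upper} and using (c), we obtain
\[
c_r^{\M,p}(u^-(r),u^+(r))\le F(s)-F(t)+C\omega(t-s)+C\eta,
\]
with $C$ independent of $s$ and $t$. As $s,t\to r$, the right-hand side tends to $\mu(\{r\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Proposition~\ref{prop:compact} gives the convergence, and Proposition~\ref{prop:diffuse} gives \eqref{LS}. By Propositions~\ref{prop:diffuse} and~\ref{prop:jump},
\[
\mu([s,t])=V_\RR(u_{\rm co};s,t)+\sum_{r\in J_u^{\rm e}\cap[s,t]}c_r^{\M,\V}(u^-(r),u^+(r)).
\]
In view of \eqref{mu}, this is \eqref{EB}.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We finally show that neither \eqref{growth} nor the proviso on $u(T)$ can be dropped. All the examples satisfy (R1) and (E1)--(E4).

\subsection{Unbounded approximations}

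\begin{ex}\label{ex:growth}
Let $X=\R$, $T=1$, $\M=1$, $\V=0$, $\RR=|\cdot|$ and $q(t):=3/(1-t)$. Choose smooth functions $g,\phi\ge0$ such that $g(x)=|x|$ for $|x|\ge1$, $\phi$ is supported in $[-2,2]$, and $\phi'(z)=z-2$ on $[-1,1]$. Set
\[
\EE(t,x):=g(x)+\phi(x-q(t))\quad\text{for }t<1,\qquad\EE(1,x):=g(x).
\]
This energy is smooth on $[0,1]\times\R$. We have $|\partial_t\EE|\le Cq^2$, and $\EE\ge q-2\ge q/3$ wherever $\partial_t\EE\ne0$. So (E3) holds with $a(\sigma)=\sigma^2$. Since $D_x\EE$ is bounded and uniformly Lipschitz in $x$, problem \eqref{dynamic} is solvable on $[0,1]$ (see \cite{Bre}).

Take $u_0^\eps=q(0)$ and $u_1^\eps=\dot q(0)$. As long as $z:=u^\eps-q$ stays in $[-1,1]$, it solves
\[
\eps^2\ddot z+z+(\xi-1)=-\eps^2\ddot q,\qquad\xi\in\partial\RR(\dot u^\eps).
\]
Since $1\in\partial\RR(\dot q)$, monotonicity gives $(\xi-1)\dot z\ge0$. Testing with $\dot z$, we find $(\eps^2\dot z^2+z^2)^{1/2}\le\eps\dot q$. Hence $u^\eps(t)\to q(t)$ for every $t<1$, and the limit is not of bounded variation.
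\end{ex}

\subsection{An unfinished jump at the final time}
In the next two examples $\EE(t,x)=U(x)$, with $U\ge0$ smooth and compactly supported, and $\overline C>0$ is arbitrary. Subscripts $\pm$ denote positive and negative parts, taken componentwise. For each component $v_i$ of an admissible curve we have $\int\ddot v_i(\dot v_i)_+=0$, because $\dot v$ vanishes at both ends.

\begin{ex}\label{ex:IVV}
Let $X=\R$, $\M=1$, $\V=0$, $\RR=|\cdot|$, and $-U'(x)=1+x$ on $[-1,2]$. Then $u^\eps(t)=e^{(t-T)/\eps}$ solves \eqref{dynamic} with $u_0^\eps=\eps u_1^\eps\to0$. Its limit is $0$ on $[0,T)$ and $1$ at $T$. For this function, \eqref{EB} with $s=t=T$ would give $c_T^{\M,\V}(0,1)=U(0)-U(1)=3/2$.

Consider $p(v,w):=|v|\max\{1,2|w|-1\}$, which belongs to $RCP_0$, and an admissible curve $v$ from $0$ to $1$. If $v$ leaves $[-\frac12,\frac32]$, then its length exceeds $2$, and so does its action. Otherwise
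\[
\Act_T^p(v)\ge\int\dot v_+(1+2v-2\ddot v)\ge\int\dot v\,(1+2v)=2.
\]
Hence $c_T^{\M,\V}(0,1)\ge2$, and the pointwise limit is not an IVV solution.
\end{ex}

\begin{ex}\label{ex:IBV}
Let $X=\R^2$ be Euclidean, $\M$ the identity, $\Q=0$, and
\[
|v|_\V^2=(v_1-v_2)^2+v_2^2,\qquad\RR(v)=|v_1|+|v_2|.
\]
Let $-DU(x)=f(x):=(1+2x_1-x_2,\,1-x_1)$ for $\RR(x)\le3$. Then $e^{(t-T)/\eps}e_1$ solves \eqref{dynamic}, with friction force $(1,1)$. Likewise, $u^k=(1-\tau/\eps)^{T/\tau-k}e_1$ solves \eqref{scheme} when $\tau/\eps$ is small, since the functional is then convex. In both cases the limit is $0$ on $[0,T)$ and $e_1$ at $T$, and \eqref{EB} would give $c_T^{\M,p_\V}(0,e_1)=U(0)-U(e_1)=2$.

Suppose that a sequence of admissible curves $v$ from $0$ to $e_1$ has action tending to $2$. Then $\int\RR(\dot v)\le2+o(1)$, so $\dist(v_1,[0,1])+|v_2|\le\frac12+o(1)$. Hence both components of $f(v)+(1,1)$ are eventually at least $\frac14$. The definition of $p_\V$ gives
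\begin{equation}\label{test}
p_\V(\nu,w)\ge\RR(\nu)-\RR(\zeta)+\scal w\zeta\qquad\text{whenever }|\zeta|_\V\le|\nu|_\V.
\end{equation}
With $\nu=\dot v$ and $\zeta=\dot v_+$, this shows that the action is at least $2+\int\scal{f(v)+(1,1)}{\dot v_-}$. Thus $\int\|\dot v_-\|\to0$. Since $\int\dot v_2=0$, it follows that $\int\|\dot v-me_1\|\to0$, where $m:=(\dot v_1)_+$.

The force $w=f(v)-\ddot v$ is uniformly bounded. So replacing $\dot v$ by $me_1$ in the first argument of $p_\V$ changes the action by $o(1)$. By \eqref{test} with $\nu=me_1$ and $\zeta=m(\frac75,\frac35)$, the action is at least
\[
\int m\Big(1+\frac{11}5v_1-\frac75v_2-\frac75\ddot v_1-\frac35\ddot v_2\Big)-o(1).
\]
Here $v_2\to0$ uniformly, $\int m\ddot v_1=0$, and $\int m\ddot v_2=-\int\dot m\dot v_2\to0$. The expression therefore tends to $\int_0^1(1+\frac{11}5x)\d x=\frac{21}{10}>2$, a contradiction. So the pointwise limit is not an IBV solution.
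\end{ex}

\end{document}
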